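\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{ntn}[lma]{Notation}
\newtheorem{cns}[lma]{Construction}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
\newtheorem{qstIntro}[thmIntro]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Regular, locally finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50; Secondary 16E20, 16G60, 16S10, 19K14}

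\begin{document}

\begin{abstract}
We show that a von Neumann regular, locally finite algebra need not be locally semisimple.
Over every field, we construct a central simple counterexample that has no homomorphism to a nonzero, locally semisimple algebra.
It is an epimorphic extension of an algebra of dimension at most five.

We then determine how far Elliott's classification of ultramatricial algebras extends to regular, locally finite algebras of countable dimension.
Over an algebraically closed field, a countable dimension group with order unit is the invariant of exactly one such algebra if it is postliminal, and of at least continuum many otherwise.
\end{abstract}

\maketitle

\section{Introduction}

An algebra over a field is \emph{locally finite} if each of its finite subsets lies in a finite-dimensional subalgebra, and it is \emph{locally semisimple} if this subalgebra can always be chosen semisimple.
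Over an algebraically closed field, the locally semisimple algebras of countable dimension are the \emph{ultramatricial} algebras.
They are the algebraic counterparts of Bratteli's AF-algebras \cite{Bra72}, and Elliott \cite{Ell76} classified them by their ordered $K_0$-groups.

A locally semisimple algebra $A$ is \emph{(von Neumann) regular}: for each $a\in A$ there is $b\in A$ with $aba=a$.
In finite dimensions, regularity and semisimplicity are the same property.
The problem considered here is whether this equivalence survives in the locally finite setting:

\begin{qstIntro}
\label{qst:Main}
Is every regular, locally finite algebra locally semisimple?
\end{qstIntro}

For algebras of countable dimension over an algebraically closed field, this is the same as asking whether Elliott's invariant classifies all regular, locally finite algebras.

The answer is positive for the familiar families of examples.
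It is elementary for commutative algebras.
For group algebras it follows from the characterization of regular group rings due to Auslander, Villamayor and Connell; see \cite{Vil59} and \cite[Theorem~3]{Con63}.
It also holds for Leavitt path algebras \cite{AbrRan10}, for algebras of inverse semigroups (see \cite{SteWyk24}), and for $*$-algebras of Hilbert space operators (see \cite[Lemma~3.10]{Mor21}).
In the other direction, it is known that a \emph{simple}, locally finite algebra need not be locally semisimple; we refer to Farkas and Snider \cite{FarSni81} and to the introduction of \cite{Bar13}.
We have not traced Question~\ref{qst:Main} to a particular author, and we know of no earlier solution.

Our first result gives a negative answer over every field.
Even embeddability into a locally semisimple algebra can fail.

\begin{thmIntro}[\ref{prp:Simple}, \ref{prp:Tensor}]
Over every field $K$, there is a central simple, regular, locally finite algebra $A$ of countably infinite dimension such that:
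\begin{enumerate}
\item
some subalgebra of dimension at most five lies in no proper regular subalgebra of $A$;
\item
$A$ has no homomorphism to a nonzero, locally semisimple algebra;
\item
$L\otimes_K A$ is regular for every field extension $L/K$, but $A\otimes_K A^\op$ is not regular.
\end{enumerate}
\end{thmIntro}

Three requirements compete in the construction.
Every element has to become regular, every finite set has to generate a finite-dimensional algebra, and the process must never pass through a semisimple algebra.
We secure the last requirement by using only ring epimorphisms, so that each new element is forced into every regular subalgebra containing the old ones.
The main technical result says that this is compatible with the other two:

\begin{thmIntro}[\ref{prp:Regularize}]
Let $F=K\langle x,y\rangle$ be the free algebra, and let $d\geq 1$.
For infinitely many $k$, there is an epimorphism $F\to M_k(F)$ with finite-dimensional image such that the induced map $M_d(F)\to M_{dk}(F)$ sends every element to a regular element.
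\end{thmIntro}

The last two sections locate the counterexamples in terms of $K$-theory.
Borrowing a term from $C^*$-algebra theory, we call a regular algebra \emph{postliminal} if each nonzero quotient contains a nonzero abelian idempotent.
For locally finite algebras, this is a property of the ordered $K_0$-group; see Definition~\ref{dfn:Postliminal} and Lemma~\ref{prp:Translate}.
Among the simple dimension groups, only $\ZZ$ is postliminal.

\begin{thmIntro}[\ref{prp:Many}]
Let $R$ be an ultramatricial algebra, over any field, that is not postliminal.
Then there are $2^{\aleph_0}$ pairwise nonisomorphic, regular, locally finite algebras $A\supseteq R$ of countable dimension for which $K_0(R)\to K_0(A)$ is an order isomorphism.
None of them embeds into a locally semisimple algebra.
\end{thmIntro}

Over an algebraically closed field, there are no postliminal counterexamples.
This gives a dichotomy reminiscent of Glimm's theorem \cite{Gli61}:

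\begin{thmIntro}[\ref{prp:Dichotomy}]
Let $K$ be algebraically closed, and let $(G,u)$ be a countable dimension group with order unit.
Up to isomorphism, the number of regular, locally finite $K$-algebras of countable dimension with invariant $(G,u)$ is one if $G$ is postliminal, and at least $2^{\aleph_0}$ otherwise.
\end{thmIntro}

\subsection*{Conventions}

We work over a field $K$, and unadorned tensor products are taken over $K$.
Algebras are associative.
Algebras, subalgebras, modules and homomorphisms are unital unless we say otherwise, and scalars act centrally on bimodules.
An element $a$ of an algebra $A$ is \emph{regular} if $a\in aAa$.

A \emph{matricial} algebra is a finite product of algebras $M_n(K)$.
An algebra is \emph{locally matricial} if each finite subset lies in a matricial subalgebra, and \emph{ultramatricial} if in addition its dimension is at most countable.
Our reference for regular rings is~\cite{Goo91}.

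\section{Dominions and regular subalgebras}
\label{sec:Dominions}

This section collects the facts about ring epimorphisms that we need.
They are classical, see Isbell \cite{Isb66} and Silver \cite{Sil67}, and we include the short proofs.
The link with Question~\ref{qst:Main} is Proposition~\ref{prp:Trap}.

\begin{dfn}
The \emph{dominion} of a homomorphism $\varphi\colon B\to C$ is
\[
\Dom(\varphi):=\big\{c\in C : c\otimes 1=1\otimes c \text{ in } C\otimes_B C\big\}.
\]
We call $\varphi$ an \emph{epimorphism} if $\Dom(\varphi)=C$.
\end{dfn}

This agrees with the categorical notion.
An epimorphism need not be surjective.

\begin{lma}
\label{prp:CharDom}
Let $\varphi\colon B\to C$ be a homomorphism, and let $c\in C$.
Then the following are equivalent:
\begin{enumerate}
\item
$c\in\Dom(\varphi)$;
\item
whenever an element $z$ of a $C$-bimodule commutes with $\varphi(B)$, we have $cz=zc$.
\end{enumerate}
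In particular, $\Dom(\varphi)$ is a subalgebra containing $\varphi(B)$.
\end{lma}
\begin{proof}
For $z$ as in~(2), the formula $a\otimes b\mapsto azb$ defines a map on $C\otimes_B C$.
Hence (1) implies~(2).
For the converse, take $z=1\otimes 1\in C\otimes_B C$.
\end{proof}

\begin{lma}
\label{prp:Permanence}
The following statements hold:
\begin{enumerate}
\item
Surjective homomorphisms and compositions of epimorphisms are epimorphisms.
\item
If $C_0\to C_1\to\cdots$ are epimorphisms, then so is $C_0\to\varinjlim C_n$.
\item
If $\varphi\colon B\to C$ is an epimorphism, then so is $M_d(\varphi)\colon M_d(B)\to M_d(C)$.
\item
If $B\to C$ is an epimorphism and $Y$ is a $C$-module, then $\End_B(Y)=\End_C(Y)$.
\end{enumerate}
\end{lma}
\begin{proof}
Statements (1) and~(2) follow from Lemma~\ref{prp:CharDom} by restricting bimodules.
For~(3), an element that commutes with $M_d(\varphi(B))$ commutes with $M_d(K)$ and with $\varphi(B)1_d$, hence with $C1_d$.
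The subalgebras $M_d(K)$ and $C1_d$ generate $M_d(C)$.
For~(4), apply Lemma~\ref{prp:CharDom} to the bimodule $\End_K(Y)$.
\end{proof}

\begin{prp}
\label{prp:Trap}
Let $\varphi\colon B\to C$ be an epimorphism, let $\psi\colon C\to R$ be a homomorphism, and let $S\subseteq R$ be a regular subalgebra containing $\psi(\varphi(B))$.
Then $\psi(C)\subseteq S$.
\end{prp}
\begin{proof}
Regard $R\otimes_S R$ as a $C$-bimodule through $\psi$.
The element $1\otimes 1$ commutes with $\varphi(B)$, so $\psi(c)\otimes 1=1\otimes\psi(c)$ for all $c\in C$.
Thus $(\psi(c)+S)\otimes 1=0$ in $(R/S)\otimes_S R$.
All modules over a regular ring are flat, and therefore the map
\[
R/S\cong (R/S)\otimes_S S\to (R/S)\otimes_S R
\]
is injective.
We get $\psi(c)\in S$.
\end{proof}

\section{Making matrices regular}
\label{sec:Regularize}

The goal of this section is Theorem~\ref{prp:Regularize}.
Its epimorphism factors through a matrix algebra over a generalized Kronecker algebra.
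That wild Kronecker algebras admit epimorphisms to matrix algebras over free algebras is well known in representation theory; compare \cite{Bre74, Rin76}.
We need a particular epimorphism, given by a single relation of large tensor rank, under which all small matrices become regular.

From now on, $F:=K\langle x,y\rangle$ is the free algebra on two generators.

\begin{cns}
\label{cns:Iota}
Let $s\geq 2$, let $V$ be a vector space with basis $v_0,v_1,\ldots,v_s$, and set
\[
\Lambda_s:=\begin{pmatrix} K & V\\ 0 & K\end{pmatrix}.
\]
This algebra has dimension $s+3$.
It is generated by $s+2$ elements, namely the $v_i$ and one diagonal idempotent.

Put $x_1:=x$, $x_2:=y$, and $x_j:=0$ for $3\leq j\leq s$.
Let $Q$ be the free right $F$-module with basis $e_1,\ldots,e_s$, and define
\[
\rho:=\sum_{j=1}^s \big(v_j\otimes e_j+v_0\otimes e_jx_j\big)\in V\otimes Q,
\qquad
P:=(V\otimes Q)/\rho F.
\]
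We write $[\xi]$ for the class of $\xi\in V\otimes Q$ in $P$.
The coefficient of $v_1\otimes e_1$ in $\rho$ is~$1$.
Hence $P$ is free on the elements $[v_i\otimes e_j]$ with $(i,j)\neq(1,1)$, and $Y:=P\oplus Q$ is free of rank $m:=s^2+2s-1$.
The action
\[
\begin{pmatrix}\alpha & v\\ 0&\beta\end{pmatrix}(p,q):=\big(\alpha p+[v\otimes q],\ \beta q\big)
\]
defines a homomorphism
\[
\iota_s\colon\Lambda_s\to\End_F(Y)\cong M_m(F).
\]
\end{cns}

\begin{prp}
\label{prp:IotaEpi}
The map $\iota_s$ is an epimorphism.
\end{prp}
\begin{proof}
We verify Lemma~\ref{prp:CharDom}(2).
Every $M_m(F)$-bimodule has the form
\[
M_m(N)\cong\Hom_F(Y,Y\otimes_F N)
\]
for an $F$-bimodule $N$.
Let $z\colon Y\to Y\otimes_F N$ be a map of right $F$-modules that commutes with $\iota_s(\Lambda_s)$.
Since $z$ commutes with the diagonal idempotents, there are $z_{kj}\in N$ with
\[
z(e_j)=\sum_{k=1}^s e_k\otimes z_{kj}.
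\]
Since $z$ commutes with each $v\in V$, we also have
\[
z([v\otimes e_j])=\sum_{k=1}^s [v\otimes e_k]\otimes z_{kj}.
\]

The kernel of $(V\otimes Q)\otimes_F N\to P\otimes_F N$ consists of the elements $\rho\otimes w$ with $w\in N$.
Thus $z([\rho])=0$ yields $w\in N$ such that
\begin{align*}
&\sum_{j,k=1}^s \Big( (v_j\otimes e_k)\otimes z_{kj}+(v_0\otimes e_k)\otimes z_{kj}x_j \Big)\\
&\qquad=\sum_{k=1}^s \Big( (v_k\otimes e_k)\otimes w+(v_0\otimes e_k)\otimes x_kw \Big).
\end{align*}
The coefficients of $v_j\otimes e_k$ for $j\geq 1$ give $z_{kj}=\delta_{kj}w$.
The coefficients of $v_0\otimes e_k$ then give $wx_k=x_kw$.
Hence $w$ commutes with $x$ and $y$, and so with $F$.

Consequently, $\xi\mapsto\xi\otimes w$ is a map of right $F$-modules $Y\to Y\otimes_F N$.
It agrees with $z$ on generators, and it commutes with all of $\End_F(Y)$.
\end{proof}

\begin{prp}
\label{prp:IotaRegular}
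Let $1\leq n<s$.
Then $M_n(\iota_s)$ sends every element of $M_n(\Lambda_s)$ to a regular element of $M_{nm}(F)$.
\end{prp}
\begin{proof}
We begin with McCoy's observation that, in any ring, $b$ is regular as soon as $b-bcb$ is regular for some $c$.
Indeed, if $(b-bcb)t(b-bcb)=b-bcb$, then
\[
b=b\big(c+(1-cb)t(1-bc)\big)b.
\]
The quotient of $M_n(\Lambda_s)$ by the ideal $M_n(V)$ is the regular algebra $M_n(K)\times M_n(K)$.
It therefore suffices to treat elements $a\in M_n(V)$.

An endomorphism of a projective module with projective cokernel is regular, since its image and its kernel are both direct summands.
We will show that the endomorphism of $Y^n=P^n\oplus Q^n$ defined by $a$ has projective cokernel.

Let $U\subseteq K^n\otimes V$ be the span of the columns of $a$, so that $\dim U\leq n<s$.
The endomorphism vanishes on $P^n$ and maps $Q^n$ onto the image of $U\otimes Q$ in $K^n\otimes P=P^n$.
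Its cokernel is thus $Q^n\oplus C$, where
\[
C:=(K^n\otimes V\otimes Q)/(U\otimes Q+K^n\otimes\rho F).
\]
Set $W:=(K^n\otimes V)/U$.
Then $C$ is the cokernel of the map of free right $F$-modules
\[
h\colon K^n\otimes F\to W\otimes Q
\]
that sends $c\otimes 1$ to the class of $c\otimes\rho$.
It remains to find a left inverse of $h$.

Set $W':=(K^n\otimes V)/(U+K^n\otimes v_0)$.
The composition of $h$ with the quotient map onto $W'\otimes Q\cong (W')^s\otimes F$ is $h_0\otimes\id_F$, where
\[
h_0\colon K^n\to (W')^s,\qquad h_0(c):=\big(\overline{c\otimes v_1},\ldots,\overline{c\otimes v_s}\big).
\]
For $c\neq 0$, the $s$ vectors $c\otimes v_1,\ldots,c\otimes v_s$ are linearly independent modulo $K^n\otimes v_0$.
As $\dim U<s$, they cannot all belong to $U+K^n\otimes v_0$.
Hence the $K$-linear map $h_0$ is injective and has a left inverse.
Then $h_0\otimes\id_F$ has a left inverse, and so does $h$.
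\end{proof}

The following version of a standard trick takes us from $F$ back to a Kronecker algebra.
It matters that the bound is quadratic in $l$.

\begin{lma}
\label{prp:TwoGen}
Let $l\geq 2$, and let $C$ be an algebra generated by at most $(l-1)^2$ elements.
Then $M_l(C)$ is generated by two elements.
\end{lma}
\begin{proof}
Let $w'\in M_l(C)$ be a matrix with zero first column and zero last row whose remaining entries are the given generators, padded with zeros.
With $e_{ij}$ denoting the matrix units, set
\[
u:=\sum_{i=1}^{l-1}e_{i,i+1},\qquad w:=e_{l1}+w'.
\]
Then $u^{l-1}w=e_{11}$, $we_{11}=e_{l1}$, and $u^{l-i}e_{l1}u^{j-1}=e_{ij}$.
The subalgebra generated by $u$ and $w$ therefore has the form $M_l(C_0)$ for a subalgebra $C_0\subseteq C$.
Since $C_0$ contains the entries of $w$, it equals $C$.
\end{proof}

\begin{thm}
\label{prp:Regularize}
Let $d\geq 1$.
For infinitely many $k\geq 2$, there is an epimorphism $\theta\colon F\to M_k(F)$ with finite-dimensional image such that $M_d(\theta)$ sends every element of $M_d(F)$ to a regular element of $M_{dk}(F)$.

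Moreover, $\theta(x)$ and $\theta(y)$ are given by matrices over $\ZZ\langle x,y\rangle$ that do not depend on the field $K$.
\end{thm}
\begin{proof}
Take any $l\geq d+3$, and put $s:=dl+1$.
Then
\[
(l-1)^2-(s+2)=l(l-d-2)-2\geq 0.
\]
By Lemma~\ref{prp:TwoGen}, there is a surjective homomorphism $F\to M_l(\Lambda_s)$.
Let $\theta$ be its composition with $M_l(\iota_s)$, so that $k=l(s^2+2s-1)$.

The image of $\theta$ is finite-dimensional because $\Lambda_s$ is.
By Proposition~\ref{prp:IotaEpi} and Lemma~\ref{prp:Permanence}, $\theta$ is an epimorphism.
The map $M_d(\theta)$ factors through $M_{dl}(\iota_s)$, and $dl<s$, so Proposition~\ref{prp:IotaRegular} gives the regularity statement.
The last assertion holds if we use the generators of $\Lambda_s$ and the basis of $Y$ specified in Construction~\ref{cns:Iota}.
\end{proof}

\section{A simple counterexample}
\label{sec:Simple}

We now answer Question~\ref{qst:Main} by iterating Theorem~\ref{prp:Regularize}.
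Two standard facts about the free algebra will be used: its center is $K$, and its finitely generated projective modules are free of unique rank; see \cite[Chapter~2]{Coh06}.

\begin{rmk}
\label{rmk:Limit}
Let $\varphi_n\colon A_n\to A_{n+1}$, for $n\geq 0$, be homomorphisms such that $\varphi_n(A_n)$ is finite-dimensional and consists of regular elements of $A_{n+1}$.
Then $\varinjlim A_n$ is regular, locally finite, and of countable dimension.
Indeed, it is the increasing union of the images of the $A_n$, and these are finite-dimensional and consist of regular elements of the limit.
\end{rmk}

\begin{thm}
\label{prp:Simple}
There is a central simple, regular, locally finite algebra $A$ of countably infinite dimension with a subalgebra $B$ of dimension at most five such that:
\begin{enumerate}
\item
the inclusion $B\to A$ is an epimorphism;
\item
the only regular subalgebra of $A$ containing $B$ is $A$;
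\item
$A$ has no homomorphism to a nonzero, locally semisimple algebra.
\end{enumerate}
In particular, $A$ is not locally semisimple.
\end{thm}
\begin{proof}
Set $d_0:=7$.
Given $d_n$, choose $\theta_n\colon F\to M_{k_n}(F)$ as in Theorem~\ref{prp:Regularize} for $d=d_n$, and set $d_{n+1}:=d_nk_n$.
Let $A$ be the direct limit of the algebras $A_n:=M_{d_n}(F)$ along the maps $M_{d_n}(\theta_n)$.

By Remark~\ref{rmk:Limit}, $A$ is regular, locally finite, and of countable dimension.
It is nonzero since the connecting maps are unital.
Thus it contains a copy of $M_{d_n}(K)$ for every $n$, and it is infinite-dimensional.

Consider $\iota_2\colon\Lambda_2\to M_7(F)=A_0$.
By Proposition~\ref{prp:IotaEpi} and Lemma~\ref{prp:Permanence}, the induced maps $\Lambda_2\to A_n$ and $\Lambda_2\to A$ are epimorphisms.
Let $B$ be the image of the five-dimensional algebra $\Lambda_2$ in $A$.
Then (1) holds, and (2) follows from Proposition~\ref{prp:Trap}.

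We show that $A$ is simple.
By regularity, a nonzero ideal contains a nonzero idempotent, and this is the image of a nonzero idempotent $e$ in some $A_n$.
The range of $e$ is a nonzero free $F$-module, whence $A_neA_n=A_n$.
So the ideal contains~$1$.

We show that $A$ is central.
A central element of $A$ is the image of some $z\in A_n$.
After increasing $n$, we may assume that $z$ commutes with the image of a basis of~$\Lambda_2$.
By Lemma~\ref{prp:CharDom}, $z$ is central in $M_{d_n}(F)$, and so it is a scalar.

For~(3), suppose that $\psi\colon A\to R$ is a homomorphism to a nonzero, locally semisimple algebra.
Choose a finite-dimensional, semisimple subalgebra $S\subseteq R$ containing $\psi(B)$.
Proposition~\ref{prp:Trap} gives $\psi(A)\subseteq S$.
This is impossible, because $A$ is simple and infinite-dimensional.
\end{proof}

Over an algebraically closed field, the tensor product of two locally semisimple algebras is locally semisimple.
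The class of regular, locally finite algebras does not share this permanence property.

\begin{cor}
\label{prp:Tensor}
Let $A$ be the algebra constructed in Theorem~\ref{prp:Simple}.
Then $L\otimes A$ is regular for every field extension $L/K$, but $A\otimes A^\op$ is not regular.
\end{cor}
\begin{proof}
By the last part of Theorem~\ref{prp:Regularize}, $L\otimes A$ is the result of the same construction over $L$.
Hence it is regular.

Since $B\to A$ is an epimorphism, multiplication $A\otimes_B A\to A$ is bijective.
Thus the $A\otimes A^\op$-module $A$ is finitely presented, with one generator and the relations $b\otimes 1-1\otimes b$ for $b$ in a basis of $B$.
Suppose that $A\otimes A^\op$ is regular.
Then this module is projective, so there is $t=\sum_{i=1}^r a_i\otimes b_i\in A\otimes A$ with $\sum_i a_ib_i=1$ and
\[
\sum_i aa_i\otimes b_i=\sum_i a_i\otimes b_ia\qquad\text{for all } a\in A.
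\]
We conclude as in \cite{RosZel56}.
Taking the $b_i$ linearly independent, we see that the $a_i$ span a nonzero, finite-dimensional left ideal.
The simple algebra $A$ acts faithfully on it, which contradicts $\dim A=\infty$.
\end{proof}

\begin{qst}
Which finite-dimensional algebras $B$ have the property that every homomorphism from $B$ to a regular, locally finite algebra takes values in a finite-dimensional, semisimple subalgebra?
\end{qst}

\section{Counterexamples with prescribed \texorpdfstring{$K_0$}{K0}-group}
\label{sec:Prescribed}

In this section we insert the maps of Theorem~\ref{prp:Regularize} along a path in a Bratteli diagram.
This leaves the $K_0$-group unchanged, and we can do it for every ultramatricial algebra that is not postliminal; see Theorem~\ref{prp:Many}.
The remaining edges of the diagram carry point evaluations, a device familiar from Goodearl's construction of simple $C^*$-algebras \cite{Goo92}.

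A \emph{dimension group} is a direct limit of groups $\ZZ^n$ with their usual order.
The $K_0$-group of a locally finite algebra is a dimension group, since that of a finite-dimensional algebra is some $\ZZ^n$.
Every countable dimension group with order unit is isomorphic to $(K_0(R),[R])$ for an ultramatricial algebra $R$, which is unique up to isomorphism; see \cite{Ell76, EffHanShe80} and \cite[Chapter~15]{Goo91}.

\begin{dfn}
\label{dfn:Postliminal}
An idempotent $e$ in a regular algebra $A$ is \emph{abelian} if all idempotents of $eAe$ are central in $eAe$; equivalently, $eAe$ has no nonzero nilpotent elements.
We call $A$ \emph{postliminal} if each nonzero quotient of $A$ contains a nonzero abelian idempotent.

An element $g>0$ of a dimension group $G$ is \emph{abelian} if there is no $h>0$ with $2h\leq g$.
We call $G$ \emph{postliminal} if $G/H$ contains an abelian element for each order ideal $H\neq G$.
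\end{dfn}

\begin{lma}
\label{prp:Translate}
A regular, locally finite algebra $A$ is postliminal if and only if $K_0(A)$ is postliminal.
\end{lma}
\begin{proof}
Finite-dimensional algebras have stable rank one, and so does $A$.
Thus $A$ and its quotients are unit-regular \cite[Proposition~4.12]{Goo91}.
By \cite[Chapter~15]{Goo91}, the ideals $I$ of $A$ correspond bijectively to the order ideals $H$ of $K_0(A)$, with $K_0(A/I)\cong K_0(A)/H$.
It is therefore enough to show that a unit-regular algebra $A$ has a nonzero abelian idempotent exactly when $K_0(A)$ has an abelian element.

For finitely generated projective $A$-modules, $[M]\leq[N]$ holds if and only if $M$ is isomorphic to a direct summand of $N$.
Further, an idempotent $e$ is abelian if and only if $eA$ has no summand of the form $M\oplus M$ with $M\neq 0$; see \cite[Theorem~3.4]{Goo91}.
Hence a nonzero idempotent $e$ is abelian if and only if $[eA]$ is.
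Finally, each $g>0$ dominates $[eA]$ for some nonzero idempotent $e$, and if $g$ is abelian, then so is $[eA]$.
\end{proof}

For the rest of this section, we fix an ultramatricial algebra $R$ that is not postliminal.
We write $R=\bigcup_n R_n$ for an increasing sequence of matricial subalgebras, and we fix a proper ideal $I$ such that $R/I$ has no nonzero abelian idempotent.
A simple factor of $R_n$ is called \emph{surviving} if it is not contained in $I$.

\begin{lma}
\label{prp:Multiplicity}
Let $e$ be a minimal idempotent in a surviving factor of $R_n$, and let $r\geq 2$.
Then $e$ has rank at least $r$ in some surviving factor of some $R_{n'}$ with $n'>n$.
\end{lma}
\begin{proof}
Note that $e\notin I$.
If $e$ had rank at most one in all surviving factors of all $R_{n'}$ with $n'>n$, then the image of $eRe$ in $R/I$ would be commutative, and $e+I$ would be abelian.
This proves the case $r=2$.
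Now repeat the argument with a minimal idempotent of the factor just found.
Each repetition at least doubles the rank of $e$.
\end{proof}

\begin{cns}
\label{cns:Path}
We recursively choose a subsequence $S_0\subseteq S_1\subseteq\cdots$ of $(R_n)_n$, together with decompositions
\[
S_n=M_{d_n}(K)\times S_n'
\]
in which the first factor is surviving.
Start with $S_0:=R_0$ and any surviving factor.
Given $S_n$, choose $\theta_n\colon F\to M_{k_n}(F)$ as in Theorem~\ref{prp:Regularize} for $d=d_n$.
Then use Lemma~\ref{prp:Multiplicity} to choose $S_{n+1}$ and its first factor such that $M_{d_n}(K)$ has multiplicity at least $k_n+1$ in $M_{d_{n+1}}(K)$.

After choosing suitable matrix units in $S_{n+1}$, the inclusion $S_n\to S_{n+1}$ becomes
\[
(a,a')\mapsto\Big(\diag\big(a\otimes 1_{k_n},\ a,\ \alpha_n(a,a')\big),\ \beta_n(a,a')\Big).
\]
Here $a\otimes 1_{k_n}$ is obtained by replacing each entry $\lambda$ of $a$ with $\lambda 1_{k_n}$.
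The maps $\alpha_n$ and $\beta_n$, which may be absent, are block diagonal, and each of their blocks is the projection onto a simple factor of $S_n$.

Let $\varepsilon\colon F\to K$ be the homomorphism with $\varepsilon(x)=\varepsilon(y)=0$.
Applying $\theta_n$ and $\varepsilon$ entrywise, we define $A_n:=M_{d_n}(F)\times S_n'$ and $\varphi_n\colon A_n\to A_{n+1}$ by
\[
\varphi_n(a,a'):=\Big(\diag\big(\theta_n(a),\ \varepsilon(a),\ \alpha_n(\varepsilon(a),a')\big),\ \beta_n(\varepsilon(a),a')\Big).
\]
Set $A:=\varinjlim(A_n,\varphi_n)$.
We also set $D_0:=1$ and $D_{n+1}:=D_nk_n$.
\end{cns}

\begin{lma}
\label{prp:SameK}
The algebra $A$ is regular, locally finite, and of countable dimension.
It contains $R$, and the inclusion induces an order isomorphism $K_0(R)\to K_0(A)$.
\end{lma}
\begin{proof}
The image of $\varphi_n$ is finite-dimensional.
The block $\theta_n(a)$ is regular by the choice of $\theta_n$, and all other blocks of $\varphi_n(a,a')$ are matrices over $K$.
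So Remark~\ref{rmk:Limit} applies.

The restriction of $\varphi_n$ to $S_n\subseteq A_n$ is the inclusion $S_n\to S_{n+1}$.
Hence $R=\bigcup_n S_n$ embeds into $A$.
Since finitely generated projective $F$-modules are free of unique rank, $K_0(S_n)\to K_0(A_n)$ is an order isomorphism for each $n$.
This passes to the limit.
\end{proof}

To tell these algebras apart, we recover the numbers $D_n$ from a module.

\begin{ntn}
Let $\psi\colon F\to C$ be a possibly nonunital homomorphism.
Then $\psi(1)C$ is a left $F$-module.
We let $\Delta(\psi)$ be the set of dimensions of its finite-dimensional, indecomposable direct summands.
\end{ntn}

We will use the following form of the Krull--Schmidt argument.

\begin{rmk}
\label{rmk:KS}
If a finite-dimensional, indecomposable module $X$ is a direct summand of $\bigoplus_i M_i$, then it is isomorphic to a direct summand of some $M_i$.
Indeed, $\id_X$ is a finite sum of maps $X\to M_i\to X$, and one of them is invertible because $\End(X)$ is local.
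\end{rmk}

\begin{prp}
\label{prp:Delta}
Let $\psi\colon F\to A$ be induced by the nonunital map $F\to A_0$, $f\mapsto(fe_{11},0)$.
Then
\[
\Delta(\psi)=\{D_0,D_1,D_2,\ldots\}.
\]
Further, $A$ does not embed into a locally semisimple algebra.
\end{prp}
\begin{proof}
Define epimorphisms $\Theta_n\colon F\to M_{D_n}(F)$ by $\Theta_0:=\id$ and $\Theta_{n+1}:=M_{D_n}(\theta_n)\circ\Theta_n$.
Then $\pi_n:=M_{D_n}(\varepsilon)\circ\Theta_n\colon F\to M_{D_n}(K)$ is an epimorphism as well.
Let $Y_n:=F^{D_n}$ and $X_n:=K^{D_n}$ be the left $F$-modules given by $\Theta_n$ and $\pi_n$.
By Lemma~\ref{prp:Permanence}(4),
\[
\End_F(Y_n)\cong F^\op,\qquad \End_F(X_n)\cong K.
\]
Hence both modules are indecomposable.

Let $\psi_n\colon F\to A_n$ be the map induced at stage $n$.

\smallskip
\textbf{Claim:}
\emph{Up to a permutation of coordinates, each component of $\psi_n$ is block diagonal.
The first component has one block $\Theta_n$, and all other blocks of all components are zero or of the form $\pi_j$ with $j<n$.
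If $n\geq 1$, then $\pi_{n-1}$ occurs.}

\smallskip
This holds for $n=0$.
Entrywise application of $\theta_n$ turns $\Theta_n$ into $\Theta_{n+1}$, and turns $\pi_j$ into $k_n$ copies of $\pi_j$.
Entrywise application of $\varepsilon$ turns $\Theta_n$ into $\pi_n$ and fixes $\pi_j$.
The claim now follows by induction from the formula for $\varphi_n$.

\smallskip
Let $X$ be a finite-dimensional, indecomposable summand of $\psi(1)A=\varinjlim\psi_n(1)A_n$.
Since $F$ is finitely generated, $X$ is finitely presented.
Its inclusion therefore factors through some $\psi_n(1)A_n$, and $X$ is a summand of that module.
By the claim, $\psi_n(1)A_n$ is a direct sum of copies of $Y_n$ and of the $X_j$ with $j<n$.
As $Y_n$ is indecomposable and infinite-dimensional, Remark~\ref{rmk:KS} shows that $X\cong X_j$ for some $j$.
Thus $\Delta(\psi)\subseteq\{D_0,D_1,\ldots\}$.

Conversely, let $C$ be any algebra containing $A$, and let $\psi_C$ denote $\psi$ regarded as a map into $C$.
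Fix $j\geq 0$.
A block $\pi_j$ of $\psi_{j+1}$ determines a nonunital embedding $\sigma\colon M_{D_j}(K)\to S_{j+1}\subseteq C$ such that $p:=\sigma(1)$ satisfies
\[
\psi(f)p=p\psi(f)=\sigma(\pi_j(f))\qquad\text{for all } f\in F.
\]
Then $pC$ is a direct summand of the $F$-module $\psi(1)C$.
Being a nonzero module over $M_{D_j}(K)$, it is a direct sum of copies of $X_j$.
Hence $D_j\in\Delta(\psi_C)$.
For $C=A$, this completes the computation of $\Delta(\psi)$.

Finally, suppose that $C$ is locally semisimple.
The finite-dimensional space $\psi(F)$ lies in a finite-dimensional, semisimple subalgebra $S\subseteq C$.
Write $C=\bigoplus_i T_i$ with simple left $S$-modules $T_i$.
Then $\psi(1)C=\bigoplus_i\psi(1)T_i$ as $F$-modules.
By Remark~\ref{rmk:KS}, the set $\Delta(\psi_C)$ is bounded by $\dim S$, which contradicts $D_j\to\infty$.
\end{proof}

\begin{thm}
\label{prp:Many}
Let $R$ be an ultramatricial algebra that is not postliminal.
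Then there are $2^{\aleph_0}$ pairwise nonisomorphic, regular, locally finite algebras $A\supseteq R$ of countable dimension for which $K_0(R)\to K_0(A)$ is an order isomorphism.
None of them embeds into a locally semisimple algebra.
\end{thm}
\begin{proof}
By Lemma~\ref{prp:SameK} and Proposition~\ref{prp:Delta}, it remains to count the algebras given by Construction~\ref{cns:Path}.
At each stage, at least two values of $k_n$ are available.
Hence the construction produces $2^{\aleph_0}$ different sequences $(k_n)_n$, and as many different sets $\{D_0,D_1,\ldots\}$.
We show that each isomorphism class accounts for only countably many of these sets.

Extending scalars to the algebraic closure of $K$ preserves isomorphisms, and it yields the algebras defined by the same formulas over the larger field.
We may thus assume that $K$ is algebraically closed.
By Proposition~\ref{prp:Delta}, it suffices to prove, for a fixed algebra $A$ from the construction, that $\Delta(\chi)$ takes only countably many values as $\chi$ ranges over the possibly nonunital homomorphisms $F\to A$.

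Let $E$ be the prime field of $K$.
The maps $\varphi_n$ are defined over $E$, so $A=K\otimes_E A_E$ for a countable $E$-algebra $A_E$.
Thus $\Aut(K)$ acts on $A$, and likewise on $F$, by semilinear ring automorphisms.
An element $\gamma\in\Aut(K)$ carries $\chi(1)A$ onto $(\gamma\chi\gamma^{-1})(1)A$, preserving $F$-submodules and their dimensions.
Hence $\Delta(\chi)$ depends only on the orbit of the triple $(\chi(1),\chi(x),\chi(y))\in A^3$.

With respect to an $E$-basis of $A_E^3$, such a triple is given by a finite set of basis vectors and a finite tuple of coefficients in $K$.
Since $K$ is algebraically closed, two tuples in $K^r$ with the same polynomial relations over $E$ are conjugate under $\Aut(K)$.
The countable, noetherian ring $E[t_1,\ldots,t_r]$ has only countably many ideals.
So there are only countably many orbits in $A^3$.
\end{proof}

\begin{rmk}
Higher $K$-theory does not distinguish $A$ from $R$ either.
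By Gersten's theorem \cite{Ger74}, the inclusion $K\to F$ induces isomorphisms on all groups $K_i$ with $i\geq 0$.
The same then holds for $S_n\to A_n$, and by continuity for $R\to A$.
\end{rmk}

\section{A dichotomy for regular, locally finite algebras}
\label{sec:Dichotomy}

We complete the picture by answering Question~\ref{qst:Main} positively for postliminal algebras.
In this section, $K$ is algebraically closed.
An ideal is called locally matricial if each of its finite subsets lies in a matricial subalgebra of the ideal, with its own unit.

We use two standard facts.
First, each finite subset of an ideal $I$ of a regular ring lies in $qIq$ for some idempotent $q\in I$.
Second, corners of (locally) matricial algebras are (locally) matricial.

The next lemma is the algebraic analogue of the extension theorem for AF-algebras due to Brown and Elliott (see \cite{Bro82}), and its proof follows the usual pattern.

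\begin{lma}
\label{prp:Extension}
Let $I\subseteq J$ be ideals in a regular, locally finite algebra $A$.
If $I$ and $J/I$ are locally matricial, then so is $J$.
\end{lma}
\begin{proof}
In this proof, subalgebras need not contain $1$.
Let $\Phi\subseteq J$ be finite, and let $\overline{T}\subseteq J/I$ be a matricial subalgebra containing its image.
By local finiteness, some finite-dimensional subalgebra of $J$ maps onto $\overline{T}$.
Applying Wedderburn's principal theorem to it, we find a matricial subalgebra $T\subseteq J$ that maps isomorphically onto~$\overline{T}$.
Then $\Phi\subseteq T+\Phi_0$ for a finite set $\Phi_0\subseteq I$.

Let $e^{(t)}_{ij}$ be matrix units for the matricial algebra $T+K1$, where $t$ indexes its simple factors.
Fix $t$, and write $e:=e^{(t)}_{11}$.
By regularity, each $g\in eI$ belongs to $(eIe)g$, and each $h\in Ie$ belongs to $h(eIe)$.
Since $eIe$ is an ideal of the regular ring $eAe$, there is an idempotent $q_t\in eIe$ with
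\[
q_te^{(t)}_{1i}z=e^{(t)}_{1i}z,\qquad ze^{(t)}_{i1}q_t=ze^{(t)}_{i1}
\]
for all $i$ and all $z\in\Phi_0$.
Then
\[
p:=\sum_{t,i}e^{(t)}_{i1}q_te^{(t)}_{1i}
\]
is an idempotent in $I$ that commutes with $T$, and $\Phi_0\subseteq pIp$.

Choose a matricial subalgebra $M\subseteq pIp$ containing $pT$ and $\Phi_0$.
The algebra $(1-p)T$ is a quotient of $T$ and is orthogonal to $M$.
Hence $(1-p)T\oplus M$ is a matricial subalgebra of $J$ containing $\Phi$.
\end{proof}

\begin{prp}
\label{prp:Postliminal}
Every postliminal, regular, locally finite algebra $A$ is locally matricial.
\end{prp}
\begin{proof}
We first show that an abelian idempotent $e$ in a regular, locally finite algebra $C$ generates a locally matricial ideal.
The finite-dimensional subalgebras of $eCe$ have no nonzero nilpotent elements, so they are products of copies of $K$.
Hence $M_n(eCe)$ is locally matricial for all $n$.
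A finite subset of $CeC$ lies in $fCf$ for an idempotent $f\in CeC$.
Then $fC$ is isomorphic to a summand of some $(eC)^n$.
Thus $fCf$ is isomorphic to a corner of $M_n(eCe)$, and it is locally matricial.

By Zorn's lemma, $A$ has an ideal $I$ that is maximal among the locally matricial ideals.
Suppose that $I\neq A$.
Then $A/I$ contains a nonzero abelian idempotent, and therefore a nonzero, locally matricial ideal $J/I$.
By Lemma~\ref{prp:Extension}, $J$ is locally matricial, contrary to the choice of $I$.
\end{proof}

\begin{thm}
\label{prp:Dichotomy}
Let $K$ be algebraically closed, and let $(G,u)$ be a countable dimension group with order unit.
Let $\mathcal{C}$ be the class of regular, locally finite $K$-algebras $A$ of countable dimension with $(K_0(A),[A])\cong(G,u)$.
Then the following are equivalent:
\begin{enumerate}
\item
$G$ is postliminal;
\item
every algebra in $\mathcal{C}$ is ultramatricial;
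\item
every algebra in $\mathcal{C}$ embeds into a locally semisimple algebra;
\item
$\mathcal{C}$ consists of exactly one isomorphism class;
\item
$\mathcal{C}$ has fewer than $2^{\aleph_0}$ isomorphism classes.
\end{enumerate}
\end{thm}
\begin{proof}
As recalled in Section~\ref{sec:Prescribed}, the class $\mathcal{C}$ contains an ultramatricial algebra $R$, unique up to isomorphism.
Hence (2) implies (3) and~(4), and (4) clearly implies~(5).
By Lemma~\ref{prp:Translate} and Proposition~\ref{prp:Postliminal}, (1) implies~(2).
If (1) fails, then $R$ is not postliminal by Lemma~\ref{prp:Translate}, and Theorem~\ref{prp:Many} shows that both (3) and~(5) fail.
\end{proof}

\end{document}
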